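\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\inv}{^{-1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\baire}{\omega^\omega}
\newcommand{\SOT}{\mathbf{\Sigma}^1_2}
\newcommand{\asi}{\textnormal{asi}}
\newcommand{\asdim}{\textnormal{asdim}}
\newcommand{\dist}{\textnormal{dist}}

\title{The Complexity of Borel Matchings and Borel Asymptotic Dimension on Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the locally finite Borel graphs with a Borel perfect matching form a $\SOT$-complete set, so Hall's theorem has no Borel analogue even in the form of a dichotomy. We also show that finite Borel asymptotic dimension is $\SOT$-complete for graphs of bounded degree, a case left open by Greb\'ik and Higgins. Both results hold already for hyperfinite 3-regular forests. They follow from a general principle: a problem which can be solved using toast, and which has a hyperfinite counterexample, is $\SOT$-hard. We get our counterexample by extending Weilacher's long range version of the determinacy game of Marks.
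\end{abstract}

\maketitle

\section{Introduction}

How hard is it to recognize the Borel graphs on which a given combinatorial problem has a Borel solution? We answer this for two problems on graphs of bounded degree: finding a perfect matching, and finding covers which witness finite asymptotic dimension.

\begin{definition}
Let $G$ be a \textit{Borel graph}, that is, a graph on a standard Borel space $V(G)$ with Borel edge relation.
\begin{itemize}
    \item A \textit{perfect matching} is a set of edges meeting each vertex exactly once.
    \item A \textit{Borel bipartition} is a partition of $V(G)$ into two Borel independent sets.
    \item $G$ is \textit{hyperfinite} if its connectedness relation is an increasing union of Borel equivalence relations with finite classes.
\end{itemize}
\end{definition}

Borel graphs are coded by reals, and for each problem we consider, having a Borel solution is a $\SOT$ property of the code. Suppose there were a theorem in the style of the $\mathbb{G}_0$-dichotomy \cite{kst}, saying that a Borel solution exists unless one of countably many fixed obstructions maps into the graph in a Borel way. Then the property would also be $\mathbf{\Pi}^1_2$. Proving $\SOT$-completeness therefore excludes all such theorems at once.

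\begin{question}\label{q:matching}
    What is the complexity of the set of locally finite Borel graphs which have a Borel perfect matching?
\end{question}

This is a precise form of A.~Miller's request for a Borel version of Hall's theorem \cite[15.10]{miller}. The literal translation of that theorem is false. Laczkovich \cite{laczkovich} gave a 2-regular counterexample, Marks \cite{marks} gave $d$-regular acyclic ones for all $d>1$, and Conley et al.\ \cite{cjm20} made these hyperfinite. Such examples still leave room for a different criterion, and for 2-regular forests there is one. There a perfect matching amounts to a 2-coloring of the line graph, and Borel 2-colorability is governed by a single obstruction \cite{cmsv}.

Todor\v{c}evi\'c and Vidny\'anszky \cite{tv} proved that Borel 3-colorability is $\SOT$-complete. The same is now known for $d$-coloring $d$-regular forests with $d>2$ \cite{hom_graph}, for many constraint satisfaction problems \cite{thornton}, and for linear equations over finite fields \cite{gv}. As far as we know, Question \ref{q:matching} has remained open.

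Our second problem involves two parameters which are now standard hypotheses in Borel combinatorics.

\begin{definition}[\cite{cjm23}]
Let $G$ be a locally finite Borel graph.
\begin{itemize}
    \item The \textit{$r$-components} of $U \subseteq V(G)$ are the components of the graph on $U$ which joins points at distance at most $r$ in $G$.
    \item The \textit{asymptotic separation index} $\asi(G)$ is the least $n$ such that, for every $r$, $V(G)$ can be partitioned into $n+1$ Borel sets with finite $r$-components. It is $\infty$ if there is no such $n$.
    \item The \textit{Borel asymptotic dimension} $\asdim_B(G)$ is defined in the same way, except that for each $r$ the $r$-components must have uniformly bounded diameter.
\end{itemize}
\end{definition}

\begin{theorem}[\cite{gh}]
    The set of locally finite Borel graphs of finite Borel asymptotic dimension is $\SOT$-complete.
\end{theorem}

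Greb\'ik and Higgins prove this with graphs generated by a single Borel function. Their examples must have unbounded degree, because a bounded-to-one function always generates a graph of finite Borel asymptotic dimension \cite{cjm23}. This leaves open the case which includes actions of finitely generated groups.

\begin{question}\label{q:asdim}
    Is finite Borel asymptotic dimension $\SOT$-complete for Borel graphs of bounded degree?
\end{question}

We settle both questions with one family of graphs.

\begin{theorem}\label{thm:main}
    Let $d > 2$ and let $P \subseteq \baire$ be $\SOT$. There is a Borel family $(G_s)_{s \in \baire}$ of hyperfinite $d$-regular Borel forests, each with a Borel bipartition, with the following properties.
    \begin{enumerate}
        \item If $s \in P$, then $G_s$ has a Borel perfect matching and $\asdim_B(G_s) \leq 1$.
        \item If $s \notin P$, then $G_s$ has no Borel perfect matching. Moreover, for every $l \in \N$, every partition of $V(G_s)$ into at most $d(d-1)^l/2$ Borel sets has a part with an infinite $(4l+2)$-component. In particular $\asi(G_s) = \asdim_B(G_s) = \infty$.
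    \end{enumerate}
\end{theorem}

\begin{cor}\label{cor:complete}
    For each $d>2$, the following are $\SOT$-complete properties of $d$-regular Borel forests: having a Borel perfect matching, having finite Borel asymptotic dimension, and having finite asymptotic separation index.
\end{cor}

Theorem \ref{thm:main} has two ingredients. The first turns a single hyperfinite counterexample into a hardness result. Labeling problems and toast are defined in Section \ref{sec:prelim}. For now, toast is a hierarchy of well separated finite sets along which one can build Borel solutions by induction.

\begin{theorem}\label{thm:general}
    Let $G$ be a hyperfinite locally finite Borel graph, let $\Pi_0,\Pi_1,\ldots$ be labeling problems for $G$ with no Borel solutions, and let $P \subseteq \baire$ be $\SOT$. There is a Borel family $(G_s)_{s\in\baire}$, where each $G_s$ is a disjoint union of copies of components of $G$, with the following properties.
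    \begin{enumerate}
        \item If $s \in P$, then $G_s$ admits toast.
        \item If $s \notin P$, then no $\Pi_k$ has a Borel solution on $G_s$.
    \end{enumerate}
\end{theorem}

The proof adapts the diagonalization of \cite{tv}, which rests on the Borel 3-colorability of non-dominating subsets of the shift graph. Frisch, Shinko, and Vidny\'anszky \cite{fsv} used non-dominating sets in a similar way for increasing unions of hyperfinite relations. Our observation is that \emph{every} hyperfinite locally finite graph carries a natural map to $\baire$ whose non-dominating parts admit toast. In the bounded degree construction of \cite{hom_graph}, the positive instances inherit only a finite coloring from the shift graph, and this does not yield a matching or a cover.

The second ingredient supplies the counterexample. Let $\Z_2^{*d} = \langle a_0,\ldots,a_{d-1} \mid a_i^2 = 1\rangle$, whose Cayley graph is the $d$-regular tree. For a reduced word $\tau = \rho a_i$, let $\sigma_\tau = \rho a_i \rho\inv$. Group actions will be on the right.

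\begin{theorem}\label{thm:game}
    For each $d>2$ there is a free Borel action of $\Z_2^{*d}$ on a standard Borel space $X$, with hyperfinite Schreier graph, which has the following property. Let $W_0,\ldots,W_{N-1}$ be pairwise disjoint sets of reduced words of length $l+1$, and let $c : X \to N$ be Borel. Then there are $j<N$ and $x \in X$ such that $c(x\lambda) = j$ for every $\lambda$ in the group generated by $\{\sigma_\tau \mid \tau \in W_j\}$.
\end{theorem}

The space $X$ is from \cite{hom_graph}, and the idea of the proof is Weilacher's \cite[Section 4]{weilacher}. He freezes a ball of radius $l$ in the game of Marks \cite{marks}, so that $d(d-1)^l$ players can compete instead of $d$. His argument is the case where each $W_j$ is a singleton, and it produces two points of the same color. We give each player several sectors and combine infinitely many strategies. Hyperfinite forests with infinite asymptotic separation index could already be extracted from \cite{cjm20,cjm23}. The long range game gives a direct proof, together with the exponential bound in Theorem \ref{thm:main}.

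The same tools give two further results.

\begin{cor}\label{cor:groups}
    Let $\Gamma$ be a finitely generated group with a nonabelian free subgroup. The free Borel actions of $\Gamma$ with finite asymptotic separation index form a $\SOT$-complete set. If $\Gamma$ has finite asymptotic dimension, so do those with finite Borel asymptotic dimension.
\end{cor}

\begin{cor}\label{cor:hom}
    Let $d>2$ and let $H$ be a finite graph with an odd cycle. Either every hyperfinite $d$-regular Borel forest has a Borel homomorphism to $H$, or those which do form a $\SOT$-complete set.
\end{cor}

By \cite[Theorem 1.6]{weilacher}, the second alternative holds whenever, for some $l$, $H$ has at most $d(d-1)^l$ vertices and odd girth greater than $2l+1$. Taking $H = K_d$ shows that the completeness theorem of \cite{hom_graph} remains true for hyperfinite forests.

\section{Preliminaries}\label{sec:prelim}

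\subsection{Codes and labeling problems}

We use a standard coding of Borel sets by elements of $\baire$, in which the sections of a Borel set receive their codes continuously; see \cite{tv}. A \textit{Borel family} of graphs is one whose vertex and edge sets are the sections of two Borel sets. Such families therefore give continuous reductions. Each property in the corollaries above asserts that there are Borel witnesses satisfying a coanalytic condition, so only hardness needs proof. We use the Lusin--Novikov theorem without comment to make Borel choices in locally finite graphs.

\begin{definition}
Let $G$ be a locally finite Borel graph. Fix Borel maps $\nu_n : V(G) \to V(G)$ such that $\{\nu_n(x) \mid n \in \omega\}$ is the component of $x$.
\begin{itemize}
    \item A \textit{labeling problem} for $G$ is a Borel set $\Pi \subseteq V(G) \times \baire$.
    \item A set of vertices is \textit{invariant} if it is a union of components. A labeling $c : Y \to \omega$ of an invariant set is a \textit{solution} to $\Pi$ if $(x, (c(\nu_n(x)))_n) \in \Pi$ for all $x \in Y$.
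    \item If $B \subseteq \baire \times V(G)$ is Borel with invariant sections, then $G[B]$ is the graph on $B$ joining $(p,x)$ to $(p,y)$ whenever $x$ and $y$ are adjacent. A labeling of $B$ is a solution to $\Pi$ if each of its sections is.
\end{itemize}
\end{definition}

Perfect matching is a labeling problem: label $x$ with an $n$ for which $\nu_n(x)$ is its partner. So are finding a homomorphism to a fixed finite graph, and, for fixed $N$ and $r$, finding a partition into $N$ sets with finite $r$-components. The graphs in Theorem \ref{thm:general} will have the form $G[B]$.

\subsection{Toast}

Write $N_r(L)$ for the set of vertices within distance $r$ of $L$.

\begin{definition}
    An \textit{$r$-toast} for a locally finite Borel graph $G$ is a Borel family of nonempty finite sets which covers $V(G)$, and in which any two distinct members $L,L'$ satisfy
    \[ N_r(L) \subseteq L', \quad N_r(L') \subseteq L, \quad \text{or} \quad \dist(L,L') > r. \]
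    We say $G$ \textit{admits toast} if it has an $r$-toast for every $r$.
\end{definition}

The remaining facts in this subsection are known. We include the proofs which are short.

\begin{lemma}\label{lem:toast_asi}
    If $G$ admits toast, then $\asi(G) \leq 1$.
\end{lemma}
\begin{proof}
    Take a $3r$-toast and let $U$ be the union of the sets $N_r(L) \setminus L$ over its members. These sets are finite and pairwise more than $r$ apart, so $U$ has finite $r$-components. An $r$-component of $V(G) \setminus U$ which meets a member $L$ is contained in $L$, so it is finite too.
\end{proof}

\begin{theorem}[\cite{cjm23}]\label{thm:cjm}
    If $G$ is a locally finite Borel graph with $\asi(G) < \infty$, then $\asdim_B(G)$ equals the ordinary asymptotic dimension of $G$. In particular, if $G$ is also a forest, then $\asdim_B(G) \leq 1$.
\end{theorem}

The next lemma follows from \cite[Theorem 1.11]{bbw}.

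\begin{lemma}\label{lem:matching}
    Let $d>2$ and let $G$ be a $d$-regular Borel forest with a Borel bipartition $(A,A')$. If $\asi(G) \leq 1$, then $G$ has a Borel perfect matching.
\end{lemma}
\begin{proof}
    Partition $V(G)$ into Borel sets $U_0,U_1$ with finite 4-components. A finite set $F \subseteq A$ has at least $(d-1)|F| \geq 2|F|$ neighbors, since $G$ is acyclic. Applying Hall's theorem in each 4-component, we can give each $a \in A$ a pair $\pi(a)$ of its neighbors, in a Borel way, so that the pairs belonging to the same $U_i$ are disjoint.

    View these pairs as the edges of a graph on $A'$. Its components are paths and cycles whose edges come alternately from $U_0$ and $U_1$. Along such a component, consecutive edges from $U_0$ belong to points of $A$ at distance at most 4, so the component is finite. Orient each path and cycle consistently, and match $a$ to the head of $\pi(a)$. This is a Borel matching covering $A$. By symmetry there is one covering $A'$, and the Schr\"oder--Bernstein construction combines the two.
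\end{proof}

\begin{lemma}\label{lem:odd_cycle}
    A locally finite Borel forest $G$ with $\asi(G) \leq 1$ has a Borel homomorphism to the cycle $\Z/n\Z$ for every odd $n \geq 3$.
\end{lemma}
\begin{proof}
    Partition $V(G)$ into Borel sets $U_0,U_1$ with finite $(2n+1)$-components, and let $V = N_n(U_0)$. Both $V$ and $U_1$ induce graphs with finite components, so there are Borel proper colorings $\epsilon : V \to 2$ and $\epsilon' : U_1 \to 2$. For $x \in V$, let $u(x) = \dist(x,U_0)$ if $x \in U_1$ and $\epsilon(x) \neq \epsilon'(x)$, and let $u(x) = 0$ otherwise. Then $u$ changes by at most 1 along each edge in $V$. Let $w(x)$ be the element of $\{u(x),u(x)+1\}$ with parity $\epsilon(x)$. It changes by exactly 1 along each edge in $V$. When $\dist(x,U_0) = n$ we have $w(x) \equiv \epsilon'(x) \pmod n$. So we may reduce $w$ modulo $n$ and extend it by $\epsilon'$.
\end{proof}

\subsection{Deducing the main results}

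Assuming Theorems \ref{thm:general} and \ref{thm:game}, we can now prove everything else.

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:complete}]
    Start with the Schreier graph of the action in Theorem \ref{thm:game}. Subdivide each edge once, and attach $d-2$ infinite trees to each new vertex so that the resulting Borel forest $G$ is $d$-regular. The parity of the distance to $X$ gives a Borel bipartition. The connectedness relation of $G$ is hyperfinite on the complete section $X$, so $G$ is hyperfinite \cite{djk}.

    A Borel perfect matching of $G$ would match each $x \in X$ with the midpoint of an edge $\{x,xa_{c(x)}\}$, where $c : X \to d$ is Borel. Theorem \ref{thm:game}, with $l=0$ and $W_i = \{a_i\}$, gives $x$ and $i$ with $c(x) = c(xa_i) = i$. Then $x$ and $xa_i$ are matched to the same vertex, which is impossible.

    Next let $N \leq d(d-1)^l/2$ and let $c : V(G) \to N$ be Borel. There are $d(d-1)^l$ reduced words of length $l+1$, so we can apply Theorem \ref{thm:game} with each $W_j$ of size two. Two distinct involutions $\sigma_\tau,\sigma_{\tau'}$ generate an infinite group, and each moves every point of $X$ a distance $2(2l+1)$ in $G$. So some color class has an infinite $(4l+2)$-component.

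    We have found countably many labeling problems for $G$ with no Borel solutions. Apply Theorem \ref{thm:general} to them. Each $G_s = G[B]$ is a hyperfinite $d$-regular forest with a Borel bipartition, and (2) is immediate. Part (1) follows from Lemma \ref{lem:toast_asi}, Theorem \ref{thm:cjm}, and Lemma \ref{lem:matching}. Taking $P$ to be $\SOT$-complete gives the corollary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
    The words of even length in $\Z_2^{*3}$ form a free group of rank two, which we identify with a subgroup of $\Gamma$. Restrict the action in Theorem \ref{thm:game} to this group and induce it to $\Gamma$. The result is a free Borel action with $X$ as a complete section, and its Schreier graph $G$ is hyperfinite \cite{djk}.

    Given $N$, choose disjoint pairs $W_j = \{\tau_j,\tau_j'\}$, $j<N$, of reduced words of a common length. The elements $\lambda_j = \sigma_{\tau_j}\sigma_{\tau'_j}$ lie in $\Gamma$ and have infinite order. Let $r_N$ bound their word lengths in $\Gamma$. By Theorem \ref{thm:game}, every Borel map $V(G) \to N$ is constant on an orbit of some $\lambda_j$. So $V(G)$ has no partition into $N$ Borel sets with finite $r_N$-components. Now apply Theorem \ref{thm:general}, Lemma \ref{lem:toast_asi}, and Theorem \ref{thm:cjm}, noting that each $G[B]$ again comes from a free action of $\Gamma$.
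\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hom}]
    Apply Theorem \ref{thm:general} to a forest for which the first alternative fails, and use Lemmas \ref{lem:toast_asi} and \ref{lem:odd_cycle}.
\end{proof}

\section{Proof of Theorem \ref{thm:game}}

We first recall the space $X$, following \cite{hom_graph,weilacher}. Put $\Gamma = \Z_2^{*d}$. Choose $\iota : \omega \to d$ and strings $u_n \in 2^n$ so that, for each $i<d$, every finite binary string is extended by some $u_n$ with $\iota(n) = i$. The graph $\mathbb{G}_0$ on $2^\omega$ joins $u_n 0 z$ to $u_n 1 z$ for all $n$ and $z$, and it is acyclic \cite{kst}. Call the two ends of such an edge \textit{$\iota(n)$-neighbors}.

Let $Z$ be the set of $z \in 2^\omega$ such that every finite modification of $z$ has infinitely many $i$-neighbors for each $i<d$. This is a dense $G_\delta$ set. For $z \in Z$, list the $i$-neighbors of $z$ as $f_{i,0}(z),f_{i,1}(z),\ldots$ in increasing order of the flipped bit. Whether bit $n$ is the one flipped by $f_{i,m}$ depends only on the earlier bits. Hence each $f_{i,m}$ is a continuous involution of $Z$. Also $f_{i,m}(z) \to z$ as $m \to \infty$.

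\begin{definition}[\cite{hom_graph}]
    $X$ is the set of maps $x : \Gamma \to Z$ such that $x(\gamma a_i)$ is an $i$-neighbor of $x(\gamma)$ for all $\gamma$ and $i$. The action is $(x\gamma)(\delta) = x(\gamma\delta)$.
\end{definition}

Each $x \in X$ sends a reduced word to a non-backtracking walk in $\mathbb{G}_0$, so $x$ is injective and the action is free. Declare $x$ and $x\gamma$ equivalent at stage $n$ if $x(1)$ and $x(\gamma)$ agree from bit $n$ on. The classes have size at most $2^n$, and these relations witness hyperfiniteness.

Now fix $l$, the sets $W_j$, and $c$. For a reduced word $\gamma = a_{i_1}\cdots a_{i_n}$, let $h_\gamma = f_{i_n,0} \circ \cdots \circ f_{i_1,0}$. This is a homeomorphism of $Z$.

For $z \in Z$ and $j<N$ we define a game $\mathcal{G}(z,j)$ in which Alice and Bob build a point $x \in X$. The ball of radius $l$ is frozen: $x(\gamma) = h_\gamma(z)$ when $|\gamma| \leq l$. The rounds are numbered $n = l+1,l+2,\ldots$. In round $n$, Alice labels the words of length $n$ which have a prefix in $W_j$, and then Bob labels the remaining words of length $n$. A player labels the reduced word $\delta a_i$ by choosing $m \in \omega$ and setting $x(\delta a_i) = f_{i,m}(x(\delta))$. Bob wins when $c(x) = j$.

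\begin{claim}
    For each $z \in Z$, Bob has a winning strategy in $\mathcal{G}(z,j)$ for some $j<N$.
\end{claim}
\begin{proof}
    Otherwise, by Borel determinacy, Alice has a winning strategy in each of these games. The $N$ Alices label disjoint sets of words, and their moves in a given round depend only on earlier rounds. So they can all play on one copy of $\Gamma$, with any unclaimed words labeled using $m=0$. The resulting $x$ has $c(x) \neq j$ for every $j<N$, which is absurd.
\end{proof}

For a Borel family of games on $\omega$, the set of parameters at which a given player wins has the Baire property; see \cite[Proposition 1.3]{hom_graph}. We may therefore fix $j$ and a nonempty open set $O \subseteq Z$ such that Bob wins $\mathcal{G}(z,j)$ for all $z \in O$ outside a meager set $M$. Let $A$ be the set of points of $O$ whose orbit under the countable group generated by the maps $f_{i,m}$ misses $M$. Then $A$ is comeager in $O$, and so nonempty.

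\begin{claim}\label{c:neighbor}
    For each $z \in A$ and $\tau = \rho a_i \in W_j$, there is $z' \in A$ such that $h_\rho(z)$ and $h_\rho(z')$ are $i$-neighbors.
\end{claim}
\begin{proof}
    The points $h_\rho\inv \circ f_{i,m} \circ h_\rho(z)$ lie in the orbit of $z$ and converge to $z$. For large $m$ they are in $O$, and hence in $A$.
\end{proof}

Next we divide the tree among copies of Bob. Let $K$ be the set of words with no prefix in $W_j$, and let $\Lambda$ be the group generated by the $\sigma_\tau$ with $\tau \in W_j$.

\begin{claim}\label{c:cells}
    The group $\Lambda$ is the free product of the groups $\langle \sigma_\tau \rangle$. Every $\gamma \in \Gamma$ is uniquely $\lambda\kappa$ with $\lambda \in \Lambda$ and $\kappa \in K$, and $|\kappa| < |\gamma|$ unless $\lambda = 1$. The only edges between different sets $\lambda K$ are those joining $\lambda\rho$ to $\lambda\sigma_\tau\rho$, where $\tau = \rho a_i \in W_j$.
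\end{claim}
\begin{proof}
    Left multiplication by $\sigma_\tau$ flips the edge $\{\rho,\tau\}$. So it exchanges the words which begin with $\tau$ with those which do not, and it shortens the former. Repeated shortening brings any word into $K$. Conversely, by induction, a nonempty reduced product of the generators of $\Lambda$ whose leftmost factor is $\sigma_\tau$ sends each $\kappa \in K$ to a longer word beginning with $\tau$. This proves the first two statements. The last holds because the edges leaving $K$ are the edges $\{\rho,\tau\}$, and $\tau = \sigma_\tau\rho$.
\end{proof}

The Cayley graph of $\Lambda$ is a tree. So by Claim \ref{c:neighbor} we can recursively choose $z_\lambda \in A$ for $\lambda \in \Lambda$ such that $h_\rho(z_\lambda)$ and $h_\rho(z_{\lambda\sigma_\tau})$ are $i$-neighbors whenever $\tau = \rho a_i \in W_j$. For each $\lambda$, fix a winning strategy for Bob in $\mathcal{G}(z_\lambda,j)$.

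We now build one point $x$ such that, for every $\lambda$, the point $x\lambda$ is an outcome of the strategy for $\lambda$. First put $x(\lambda\kappa) = h_\kappa(z_\lambda)$ for all $\lambda \in \Lambda$ and $|\kappa| \leq l$. By Claim \ref{c:cells} and the choice of the $z_\lambda$, every edge between different sets $\lambda K$ now satisfies the requirement in the definition of $X$.

Suppose $n>l$ and $x(\lambda\kappa)$ has been defined for all $\lambda \in \Lambda$ and all $\kappa \in K$ with $|\kappa| < n$. In round $n$ of the game for $\lambda$, Alice has to label each word $\gamma \notin K$ of length $n$. By Claim \ref{c:cells}, $\gamma = \mu\kappa$ with $\mu \in \Lambda$, $\kappa \in K$, and $|\kappa| < n$. Thus $x(\lambda\gamma)$ is already defined, and we use it as her move. This is legal because every edge whose ends are both labeled satisfies the requirement. Bob's reply then defines $x(\lambda\kappa)$ for the words $\kappa \in K$ of length $n$, and the new edges satisfy the requirement by the rules of the game.

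In the end $x \in X$ and Bob has won every game. So $c(x\lambda) = j$ for all $\lambda \in \Lambda$, which proves Theorem \ref{thm:game}.

\section{Proof of Theorem \ref{thm:general}}

Let $G$ be a hyperfinite locally finite Borel graph, witnessed by finite equivalence relations $F_0 \subseteq F_1 \subseteq \cdots$, with $F_0$ equality. We may assume every $F_n$-class has diameter at most $n$. To arrange this, replace the $F_n$-class of $x$ by its largest $F_m$-class, $m \leq n$, of diameter at most $n$. For each vertex $x$ define a nondecreasing function $\beta_x \in \baire$ by
\[ \beta_x(k) = \min\{ n \mid N_k(\{x\}) \subseteq [x]_{F_n} \}. \]

\subsection{Toast on non-dominating sets}

The construction in the next lemma is modeled on those used to find toast on a comeager set \cite{cm,cjm23}.

\begin{lemma}\label{lem:toast}
    Let $x \mapsto g_x \in \baire$ be Borel and constant on components. Suppose that for each vertex $x$ there are infinitely many $k$ with $\beta_x(k) \leq g_x(k)$. Then $G$ admits toast.
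\end{lemma}
\begin{proof}
    Fix $r \geq 1$. We describe the construction on one component, writing $g$ for the common value of $g_x$. It is uniform, and so gives a Borel family. We may assume $g$ is nondecreasing. Put
    \[ k_0 = 100r, \qquad k_{j+1} = 10(k_j + g(k_j)), \qquad Y_j = \{x \mid \beta_x(k_j) \leq g(k_{j+1})\}. \]
    If $\beta_x(k) \leq g(k)$ and $k_j \leq k < k_{j+1}$, then $x \in Y_j$. So each vertex is in infinitely many $Y_j$. If some vertex of the component is in $Y_j$ for infinitely many even $j$, we use only even $j$ from now on. Otherwise we use only odd $j$. In either case, since $k_j \to \infty$, every vertex lies in $N_{k_j/10}(Y_j)$ for some $j$ which we use.

    A \textit{cluster} of level $j$ is a nonempty intersection of $Y_j$ with an $F_{g(k_{j+1})}$-class. These clusters have diameter at most $g(k_{j+1})$. By the definition of $Y_j$, they are pairwise more than $k_j$ apart.

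    We define the \textit{pieces} of level $j$ recursively. Let $E_j$ be the least equivalence relation such that $N_r(L)$ lies in a single class for each piece $L$ of level less than $j$. For each cluster $D$ of level $j$, let the piece $L(D)$ be the $E_j$-saturation of $N_{k_j/10}(D)$.

    We check by induction that $E_j$-classes have diameter at most $k_j/10$. At the first level $E_j$ is equality. Given the bound for $j$, the $E_j$-saturation of $N_r(L(D))$ lies within distance $3k_j/10 + r \leq k_j/3$ of $D$. These saturations are therefore disjoint for distinct clusters. So each $E_{j+2}$-class is either one of them or an $E_j$-class, and its diameter is at most
    \[ g(k_{j+1}) + 2k_j/3 \leq k_{j+2}/10. \]

    It follows that the pieces are finite, and that distinct pieces of the same level are more than $r$ apart. They cover the component by our choice of parity. Finally, let $L$ have level less than $j$ and let $L'$ have level $j$. Then $N_r(L)$ lies in one $E_j$-class and $L'$ is a union of such classes, so $N_r(L)$ is contained in $L'$ or disjoint from it. Thus the pieces form an $r$-toast.
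\end{proof}

\subsection{The diagonalization}

We now follow the strategy of \cite{tv}, giving the details in the form we need. Write $V = V(G)$. All trees are nonempty trees on $\omega$, and ill-founded trees and nodes have rank $\infty$. Recall that a strictly monotone map from a tree $T$ into a well-founded tree $S$ shows that the rank of $T$ is at most that of $S$. We write $g \leq^* b$ if $g(k) \leq b(k)$ for all but finitely many $k$.

Fix the following objects; see \cite{kechris} for their existence.
\begin{itemize}
    \item Trees $T_{s,t}$, depending continuously on $s,t \in \baire$, such that $s \in P$ if and only if some $T_{s,t}$ is well-founded.
    \item A partial function $\varphi : \baire \times \baire \times V \rightharpoonup \omega$ with coanalytic graph, such that every Borel function $\baire \times V \to \omega$ is $\varphi(c,\cdot,\cdot)$ for some $c$. This is a number uniformization of a universal coanalytic set.
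    \item An analytic set $U$ whose sections $U_e$, $e \in \baire$, include all analytic subsets of $(\baire)^3 \times V$.
\end{itemize}

We identify $p \in \baire$ with a pair $(k,c) \in \omega \times \baire$. Let $Q(e,s,p)$ be the following statement:
\begin{quote}
    The labeling $\varphi(c,p,\cdot)$ is defined on all of $V$, and $\big(x,(\varphi(c,p,\nu_n(x)))_n\big) \in \Pi_k$ for every $x$ with $(e,s,p,x) \in U_e$.
\end{quote}
This is coanalytic. Indeed, totality is a coanalytic condition. Given totality, the rest says that for all $x \in V$ and $y \in \baire$, one of three coanalytic alternatives holds: $(e,s,p,x) \notin U_e$, or $(x,y) \in \Pi_k$, or $\varphi(c,p,\nu_n(x)) = m$ for some $n$ and some $m \neq y(n)$. So there are trees $S_{e,s,p}$, depending continuously on the parameters, which are well-founded exactly when $Q(e,s,p)$ holds.

Let $C_{e,s,p}$ be the set of pairs $(t,h)$, where $t \in \baire$ and $h : \omega^{<\omega} \to \omega^{<\omega}$ restricts to a strictly monotone map from $T_{s,t}$ into $S_{e,s,p}$. Identify the space of all such pairs with $\baire$. Then the condition $g \in C_{e,s,p}$ is closed in all four variables. By compactness of $\{g \mid g \leq b\}$, the condition
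\[ \exists g \in C_{e,s,p}\ \ g \leq^* b \]
is $F_\sigma$ in $(e,s,p,b)$. Hence the following set is Borel:
\[ B^* = \{ (e,s,p,x) \mid \text{there are no } n \in \omega \text{ and } g \in C_{e,s,p} \text{ with } g \leq^* \beta_{\nu_n(x)} \}. \]

Choose $e$ with $U_e = B^*$. We fix this $e$ and drop it from the notation. Let $B_s = \{(p,x) \mid (e,s,p,x) \in B^*\}$. Its sections $B_{s,p}$ are invariant, and we put $G_s = G[B_s]$. This is a Borel family. The statement $Q(s,p)$ now says that $\varphi(c,p,\cdot)$ is total and solves $\Pi_k$ on $B_{s,p}$.

\begin{claim}\label{c:key}
    If $S_{s,p}$ is well-founded, then there is $t$ such that $T_{s,t}$ is well-founded with rank at most that of $S_{s,p}$.
\end{claim}
\begin{proof}
    If not, then $C_{s,p}$ is empty, so $B_{s,p} = V$. Since $Q(s,p)$ holds, $\varphi(c,p,\cdot)$ is a solution to $\Pi_k$ on all of $G$. Its fibers are coanalytic and partition $V$, so it is Borel. This contradicts the hypothesis on $\Pi_k$.
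\end{proof}

\begin{claim}
    If $s \notin P$, then no $\Pi_k$ has a Borel solution on $G_s$.
\end{claim}
\begin{proof}
    Suppose $\Pi_k$ has one. Extend it by 0 to $\baire \times V$, write the extension as $\varphi(c,\cdot,\cdot)$, and let $p = (k,c)$. Then $Q(s,p)$ holds, so $S_{s,p}$ is well-founded. By Claim \ref{c:key}, $s \in P$.
\end{proof}

\begin{claim}
    If $s \in P$, then $G_s$ admits toast.
\end{claim}
\begin{proof}
    Choose $t$ so that $T = T_{s,t}$ has the least possible rank. This rank is a countable ordinal. By Claim \ref{c:key}, \emph{every} tree $S_{s,p}$ has rank at least that of $T$.

    Define $h_p : T \to S_{s,p}$ by recursion on length. Send the root to the root. If $v$ is a child of $u$ in $T$, let $h_p(v)$ be the first child of $h_p(u)$ whose rank in $S_{s,p}$ is at least the rank of $v$ in $T$. Such a child exists because, inductively, the rank of $h_p(u)$ is at least that of $u$. Send sequences outside $T$ to the root. Having rank at least a fixed countable ordinal is a Borel condition, so $p \mapsto g_p := (t,h_p)$ is Borel. Clearly $g_p \in C_{s,p}$.

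    If $(p,x) \in B_s$, then $g_p \not\leq^* \beta_x$, so $\beta_x(k) < g_p(k)$ for infinitely many $k$. The graph $G_s$ inherits the relations $F_n$ and the functions $\beta_x$ from $G$, and $p$ is constant on its components. So Lemma \ref{lem:toast} applies to $G_s$.
\end{proof}

The last two claims are the two parts of Theorem \ref{thm:general}.

\section{Further questions}

Our negative instances all have infinite asymptotic separation index. It is therefore still conceivable that there is a Borel Hall theorem for graphs with tame large scale geometry.

\begin{question}
    What is the complexity of having a Borel perfect matching among bounded degree Borel graphs of finite Borel asymptotic dimension?
\end{question}

By Theorem \ref{thm:general}, the first conclusion of Corollary \ref{cor:groups} holds for any finitely generated group which has a single hyperfinite free Borel action with infinite asymptotic separation index. Our game produces such an action only when the group has a nonabelian free subgroup.

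\begin{question}
    Which finitely generated groups have a hyperfinite free Borel action with infinite asymptotic separation index? Is there an amenable one?
\end{question}

\end{document}
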